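\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,mathtools,mathrsfs}
\usepackage[top=2.3cm, bottom=2.3cm, left=2cm, right=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\vv}{val}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
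\newcommand{\puC}{\tilde{\C}}
\newcommand{\gmv}{\mathbf K^{\hat\mu}\mathrm{Var}_{\C}}
\newcommand{\mf}{\mathscr S}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\mi}{\smallsetminus}
\newcommand{\sub}{\subseteq}
\newcommand{\fun}{\longrightarrow}

\begin{document}

\title{Polar ratios and the motivic Thom-Sebastiani formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Thom-Sebastiani formulas of Guibert-Loeser-Merle and Fichou-Yin compute the motivic Milnor fiber of $g^N+f^m+\cdots$ when $N$ is large. The threshold comes from a log resolution in the first case and from compactness in the second. We show that, in dimension at most three, it is enough that $N/m$ exceed the largest polar ratio of $(f,g)$, with no condition on the higher powers of $f$. In the setting of Steenbrink's conjecture this is the optimal range, and the resolution threshold can exceed it by an arbitrarily large factor. In every dimension we give an explicit threshold that is polynomial in the degrees of $f$ and $g$ and, for isolated singularities, one that is within a factor of two of the optimum. The equalities hold in the equivariant Grothendieck ring of varieties, without inverting the affine line.
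\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Adding a high power of one function to another is an old way of probing a nonisolated singularity, and its effect on the Milnor fiber is described by a formula of Thom-Sebastiani type. For numerical and Hodge-theoretic invariants, the polar curve tells us how high the power has to be. The subject of this paper is the same question for the motivic Milnor fiber.

Let $X$ be a smooth connected complex variety of dimension $d$, let $z \in X$, and let $f$, $g$ be nonzero regular functions vanishing at $z$. We work in the field $\puC$ of complex Puiseux series and write $X(\MM)$ for the set of Puiseux arcs centered at $z$. The theory of Hrushovski and Kazhdan \cite{HK} attaches to each definable set $A$ a volume $\Vol(A)$ in the Grothendieck ring $\gmv$ of complex varieties with good $\hat\mu$-actions. Put
\[
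\mf_f = \Vol\{x \in X(\MM) \mid f(x) = t\}, \quad \mf_g([Z_f]) = \Vol\{x \in X(\MM) \mid f(x) = 0,\ g(x) = t\}.
\]
Once the class $\LL$ of the affine line is inverted, $\mf_f$ becomes the motivic Milnor fiber of Denef and Loeser; see \cite{DL, HL} and \cite[\S~2.6]{NP}.

Let $m$, $N$ be positive integers and $\varphi(x)$ any polynomial whose lowest term is $x^m$. The formula in question is
\begin{equation}\label{TS}
\mf_{g^N + \varphi(f)} = \mf_{f^m} + \mf_{g^N}([Z_f]) - \Psi_{m,N}(f, g),
\end{equation}
where the last term is the convolution of the iterated Milnor fiber of $f^m$ and $g^N$, written out in (\ref{def:psi}) below.

Guibert, Loeser, and Merle \cite[Corollary~5.16]{GLM} prove (\ref{TS}), with $\LL$ inverted, for $\varphi = x^m$ and $N > m\gamma$. Here $\gamma$ is the infimum, over the log resolutions $\pi$ of $fg = 0$, of the largest finite quotient $\ord_E f / \ord_E g$ among the components $E$ that meet $\pi^{-1}(z)$. Fichou and Yin \cite[\S~5.5]{FY} work in $\gmv$ itself and allow $\varphi = x^{m_2} + \cdots + x^{m_\ell}$, under the hypothesis
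\[
m_2 \ll N \ll m_3 \ll \cdots \ll m_\ell.
\]
Their formula has two further terms for each $m_\imath$ with $\imath > 2$. Their thresholds come from compactness, and they point out that these lack the geometric meaning that $\gamma$ has.

The classical results suggest a different threshold. Suppose that $f$ has a one-dimensional critical locus and $g$ is a general linear form, and let $\rho$ be the largest value of $\ord f / \ord g$ on a branch of the polar curve. The formulas of Iomdin \cite{Iom} for the Euler characteristic, of Siersma \cite{Sie} for the monodromy, and of Saito \cite{Sai} for the spectrum (Steenbrink's conjecture) all hold for $m = 1$ and $N > \rho$; see also \cite{KL}. These two thresholds can be far apart. For $f = x^p + y^{p+1}u$ on $\A^3$ we have $\rho = p + 2$, whereas $\gamma \geq p^2$ (Example~\ref{exam:gap}).

In Definition~\ref{def:polar} we extend $\rho$ to arbitrary pairs $(f, g)$, in such a way that $\rho \leq \gamma$ always holds. Our main result, Theorem~\ref{main}, says that (\ref{TS}) holds in $\gmv$, for every $\varphi$, whenever
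\begin{equation}\label{range}
d \leq 3 \quad \text{and} \quad N > m\rho.
\end{equation}
Nothing is assumed about the singularities of $f$ and $g$, which may be nonreduced or have common factors. The bound cannot be lowered: if $f = g = 0$ is an isolated complete intersection singularity, as in the classical setting, then (\ref{TS}) fails for all but finitely many values of $N/m$ below $\rho$ (Proposition~\ref{sharp}). In particular, the motivic analogue of Steenbrink's conjecture for surfaces in $\A^3$ holds for all $N > \rho$.

One would like to remove the condition $d \leq 3$ from (\ref{range}). We have neither a proof nor a counterexample. What we prove in every dimension, again for every $\varphi$, is that (\ref{TS}) holds for
\[
N \geq m(2D)^{2^n}
\]
if $X \sub \A^n$, $f$, $g$ are given by polynomials of degree at most $D$, and for
\[
N > m(2\rho - \nu)
\]
if $f$ is a polynomial with an isolated singularity of multiplicity $\nu$ and $g$ is a general linear form.

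The difficulty in passing from topology to $\gmv$ is that a topologically trivial family may have moduli, which the Grothendieck ring detects. So we must show that the fibers of $(f, g)$ over the sector $\vv f > r \vv g$ have no moduli that matter. We do this by cutting them into toric cells, each of which lies over the entire sector. This notion is set up in \S~\ref{sec:vol}. The cells are constructed in \S~\ref{sec:curves} for $d \leq 3$ and every $r > \rho$. There the fibers are open curves; we compactify them without creating new singular fibers and apply the extension theorem of de Jong-Oort and Mochizuki \cite{dJO, Moc}. In \S~\ref{sec:high} the cells are constructed in higher dimensions, over smaller sectors. The formula is deduced in \S~\ref{sec:TS}. The splitting of the Milnor fiber by orders used there comes from \cite{GLM, FY}, and the computations rest on the Fubini theorem of Nicaise and Payne \cite{NP}.

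\subsubsection*{Conventions}
The valuation of $\puC$ is $\vv$, with $\vv t = 1$, valuation ring $\OO$, and maximal ideal $\MM$. An \emph{arc} on a complex variety $Y$ is a point of $Y(\OO)$, and its \emph{center} is its reduction. ``Definable'' means definable in the valued field $\puC$ with parameters in $\C(\!(t)\!)$. Varieties are quasi-projective, and cones and polyhedra are rational. We write $\Phi = (f, g)$ and use $(a, b)$ as coordinates on its target. By \emph{curve selection} we mean the fact that each point in the closure of a constructible set $W$ is the center of an arc lying in $W(\puC)$.

\section{Motivic volume and toric cells}\label{sec:vol}

\subsection{The volume}

The ring $\gmv$ is subject to the scissor relations and to the relation $[V \times W] = [V]\LL^{\dim W}$ for every linear representation $W$ of $\hat\mu$. Let $T$ be a torus with cocharacter lattice $\Lambda$, and $\trop : T(\puC) \fun \Lambda_\Q$ the valuation map. Each $w = w_0/k \in \Lambda_\Q$, with $w_0 \in \Lambda$, gives a homomorphism $\hat\mu \fun \mu_k \fun T$ by means of $w_0$. It only depends on $w$ modulo $\Lambda$, and we say that $\hat\mu$ acts on $T$ \emph{through $w$}.

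The bounded Euler characteristic $\chi_b$ is the additive function of polyhedral sets that equals $1$ on nonempty closed polyhedra. If $P$ is a nonempty relatively open polyhedron containing no line, then $\chi_b(P)$ is $(-1)^{\dim P}$ if $P$ is bounded and $0$ otherwise.

\begin{thm}[{\cite{HK}, \cite[\S~2.5, \S~3]{NP}}]\label{vol}
The volume is additive and invariant under definable bijections. Moreover:
\begin{enumerate}
\item If $\mathcal Y$ is a smooth $\OO$-model of a smooth variety over $\C(\!(t)\!)$ and the Galois action extends to a good $\hat\mu$-action on $\mathcal Y$, then $\Vol(\mathcal Y(\OO))$ is the class of the special fiber.
\item If $U$ is a variety and $A \sub (U \times T)(\puC)$ is definable, then $w \mapsto \Vol(A \cap \trop^{-1}(w))$ is constant on the pieces of a finite polyhedral partition of $\Lambda_\Q$, and $\Vol(A)$ is its integral against $\chi_b$.
\end{enumerate}
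\end{thm}

\begin{lem}\label{twist}
Let $S$ be a torus and $V \fun V/S$ an $S$-torsor with a $\hat\mu$-action that commutes with $S$. Then $[V] = (\LL - 1)^{\dim S}[V/S]$. In particular, twisting the action by a continuous homomorphism $\hat\mu \fun S$ does not change $[V]$.
\end{lem}
\begin{proof}
We may assume $S = \G_m$, so that $V$ is an equivariant line bundle minus its zero section. After stratifying, a finite quotient of $\hat\mu$ acts freely on the base and the kernel acts on the fibers by a single character. This character extends to $\hat\mu$. Twisted by the inverse of the extension, the bundle descends to the quotient of the base and is therefore piecewise trivial. So the original bundle is piecewise the product of its base with a linear representation.
\end{proof}

\subsection{Charts and their tubes}

For a strictly convex cone $\sigma \sub \Lambda_\Q$ of full dimension, let $\sigma^\circ$ be its interior, $T_\sigma$ the affine toric variety, and $o \in T_\sigma$ the fixed point.

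\begin{defn}
A \emph{chart} is a smooth morphism $\kappa : Y \fun T_\sigma$ from a connected complex variety such that $E = \kappa^{-1}(o)$ is nonempty and connected. Put $U = \kappa^{-1}(T)$. The \emph{tube} $\tube Y$ is the set of arcs on $Y$ that lie in $U(\puC)$ and are centered on $E$. The map $\trop \circ \kappa$, also written $\trop$, sends $\tube Y$ onto $\sigma^\circ$.
\end{defn}

We freely shrink $Y$ to a neighborhood of $E$, which does not change the tube.

\begin{lem}\label{monomial}
Let $\phi$ be a regular function on $U$.
\begin{enumerate}
\item If $\phi$ has no zero on $\tube Y$ then, near $E$, it is the product of a unit $e$ and a character $\chi^\alpha$ of $T$.
\item If $\phi(\tube Y) \sub \OO$ then $\phi$ is regular near $E$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), the closure of the zero set misses $E$ by curve selection. The preimage of each boundary divisor of $T_\sigma$ is normal, so exactly one of its components meets $E$. Near $E$, the divisor of $\phi$ is therefore the pullback of an invariant divisor on $T_\sigma$. The latter is Cartier at $o$ because $\kappa$ is flat, so it is the divisor of a character.

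In (2), the closure of the graph in $Y \times \PP^1$ misses $E \times \infty$ by curve selection. It is thus finite and birational over a neighborhood of $E$, and $Y$ is normal.
\end{proof}

In case (1) we call $\alpha$ the \emph{exponent} of $\phi$, and the function $\bar\phi = e|_E \cdot \chi^\alpha$ on $E \times T$ its \emph{initial form}. On the tube, $\vv \phi = \alpha \circ \trop$.

\begin{rem}\label{fiber}
For $w \in \sigma^\circ$, let $Y_w$ be the pullback of $\kappa$ along the morphism $T_{\OO} \fun T_\sigma$ given by $y \mapsto t^w y$. It is a smooth $\OO$-model of $U$ with $Y_w(\OO) = \trop^{-1}(w)$. Its special fiber is $E \times T$, with $\hat\mu$ acting through $w$, and $t^{-\alpha(w)}\phi$ reduces to $\bar\phi$. Suppose that an equation over $\C(\!(t)\!)$, divided by a power of $t$, reduces to the equation of a smooth hypersurface in $E \times T$. By Theorem~\ref{vol}(1), the volume of its solution set in $\trop^{-1}(w)$ is then the class of that hypersurface.
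\end{rem}

\begin{lem}\label{cover}
Let $Y$ be a chart, $Y' \fun Y$ a morphism with $Y'$ normal, and $e' \in Y'$ a point over $E$. Suppose that the analytic germ of $Y' \fun T_\sigma$ at $e'$ has the form $T'_\sigma \times (\text{ball}) \fun T_\sigma$, where $T'_\sigma$ is formed with a sublattice $\Lambda' \sub \Lambda$ of finite index. Then a Zariski neighborhood of $e'$ is a chart over $T'_\sigma$, whose $U'$ and $E'$ are the preimages of $U$ and $E$ and whose map $\trop$ is induced by that of $Y$.

The hypothesis holds if $Y'$ is the normalization of $Y$ in a finite \'etale cover of $U$.
\end{lem}
\begin{proof}
A character of $T'$ has a power that is a character of $T$. So its divisor at $e'$ is algebraic and, being analytically principal, is principal in a Zariski neighborhood. Choose equations of these divisors for a basis of the characters. They define a morphism $\kappa'$ to $T'_\sigma$ that differs from the analytic projection by a $T'$-valued unit. Together with the coordinates of the ball, $\kappa'$ is surjective on cotangent spaces. It is therefore a closed embedding of irreducible germs of the same dimension, hence an isomorphism, and $\kappa'$ is smooth at $e'$.

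The last assertion is the toric form of Abhyankar's lemma: analytically $Y$ is $T_\sigma \times (\text{ball})$, and the local fundamental group of $U$ is $\Lambda$.
\end{proof}

\subsection{Toric families over a sector}

For a positive rational number $r$, put
\[
\Sigma_r = \{(a, b) \in (\MM \mi 0)^2 \mid \vv a > r \vv b\}, \quad \mathcal X_r = X(\MM) \cap \Phi^{-1}(\Sigma_r).
\]

\begin{defn}
A \emph{cell} is a chart $Y$ with two invertible functions on $U$, again written $f$ and $g$, whose exponents $\alpha$, $\beta$ are positive on $\sigma^\circ$. It is \emph{$r$-full} if $(\alpha, \beta)(\sigma^\circ)$ contains the open cone $\vv(\Sigma_r)$. Denote by $\tube Y_r$ the part of the tube that is mapped into $\Sigma_r$.

A definable set over $\Sigma_r$ is \emph{toric} if, in the Grothendieck group of definable sets over $\Sigma_r$, its class is a $\Z$-linear combination of classes of sets $\tube Y_r$ with $Y$ an $r$-full cell.
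\end{defn}

By inclusion-exclusion, it is enough to construct charts Zariski locally along the set of centers. Lemma~\ref{cover} then shows that, if $Y$ is $r$-full, the preimage of $\tube Y_r$ in a finite \'etale cover of $U$ is toric.

\begin{nota}\label{nota:res}
Let $\pi$ be a log resolution of $fg = 0$, an isomorphism away from this set. Let $E_i$ be the components of $(fg) \circ \pi = 0$, and $\alpha_i$, $\beta_i$ the orders of $f$, $g$ along $E_i$. Let $\gamma_\pi$ be the largest $\alpha_i / \beta_i$ such that $\beta_i > 0$ and $E_i$ meets $\pi^{-1}(z)$; thus $\gamma = \inf_\pi \gamma_\pi$.

Assume also that $\pi^{-1}(z)$ is a union of components. Let $E_I^\circ$ be the set of points that lie on $E_i$ exactly for $i \in I$, and $U_I \fun E_I^\circ$ the fiber product of the punctured normal bundles of these $E_i$. Local equations of the $E_i$ give cells along $E^\circ_I$ with $\sigma = \Q_{\geq 0}^I$. The initial forms of $f$, $g$ glue to functions $f_I$, $g_I$ on $U_I$. The tubes along the strata in $\pi^{-1}(z)$ partition $X(\MM) \cap \{fg \neq 0\}$.

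Let $\mathcal J$ be the set of those $I$ for which $\emptyset \neq E_I^\circ \sub \pi^{-1}(z)$ and $\beta_j = 0$ for some $j \in I$. Put
\begin{equation}\label{def:psi}
\Psi_{m,N}(f, g) = \sum_{I \in \mathcal J} (-1)^{|I|} \big( [\{f_I^m + g_I^N = 0\}] - [\{f_I^m + g_I^N = 1\}] \big).
\end{equation}
The action on the first hypersurface of $U_I$ is trivial. On the second it is through any $w \in \Q^I$ with $m\alpha(w) = N\beta(w) = 1$, the choice being immaterial by Lemma~\ref{twist}. This is the expression on a resolution of the term $\Psi_\Sigma(\mf_{g^N, z}(\mf_{f^m}))$ of \cite[\S\S~4, 5]{GLM}. That it is independent of $\pi$ already in $\gmv$ follows from (\ref{deep}) below, applied to $(f^m, g^N)$.
\end{nota}

\begin{exam}\label{exam:res}
The set $\mathcal X_{\gamma_\pi}$ is toric. Indeed, if $I \notin \mathcal J$ then $\vv f \leq \gamma_\pi \vv g$ on the tube along $E_I^\circ$. If $I \in \mathcal J$ then the vectors $(\alpha_i, \beta_i)$, $i \in I$, include a positive multiple of $(1, 0)$ and a vector with $\alpha_i / \beta_i \leq \gamma_\pi$, so the cells along $E_I^\circ$ are $\gamma_\pi$-full.
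\end{exam}

\section{Polar ratios and families of curves}\label{sec:curves}

\subsection{Polar ratios}

Consider arcs $x$ on $X$ with $f(x), g(x) \in \MM \mi 0$, and call $\vv f(x) / \vv g(x)$ the \emph{ratio} of $x$. A covector at $x$ is \emph{bounded} if its coefficients, in a basis of $\Omega_X^1$ at the center of $x$, belong to $\OO$.

\begin{defn}\label{def:polar}
A number $s$ is a \emph{polar ratio} of $(f, g)$ at $z$ if one of the following holds.
\begin{enumerate}
\item[(i)] There is an arc of ratio $s$, centered at $z$, at which $df \wedge dg$ vanishes.
\item[(ii)] There are arcs of ratio $s$, with centers $z' \neq z$ arbitrarily close to $z$, at each of which $df/f - \lambda\, dg/g$ is bounded for some $\lambda \in \puC$.
\end{enumerate}
We denote by $\rho$ the supremum of the polar ratios, with $\rho = 0$ if there are none.
\end{defn}

The first clause is the classical one. The second is modeled on the slopes of Sabbah \cite{Sab}. It accounts for critical points that arrive through the boundary of the Milnor ball, and Example~\ref{exam:two} shows that it is needed.

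\begin{rem}\label{classical}
Clause (ii) is vacuous in the classical situations. If $f = g = 0$ is an isolated complete intersection singularity, then $f$, $g$ are part of a coordinate system at $z'$ and the covector is unbounded. Suppose instead that $f$ is arbitrary and $g$ is a general linear form. The covector $df/f$ is unbounded, because $t \frac{d}{dt}\log f(x)$ is a unit whereas $t \frac{dx}{dt}$ has coordinates in $\MM$. So (ii) would make $\ker dg$ a limit at $z'$ of tangent hyperplanes to the fibers of $f$. This is impossible when $g = 0$ is transverse, away from $z$, to a Thom stratification \cite{Hir} of $f = 0$.
\end{rem}

\begin{lem}
$\rho \leq \gamma$.
\end{lem}
\begin{proof}
Let $\pi$ be any log resolution. An arc of ratio greater than $\gamma_\pi$, centered close enough to $z$, lifts to an arc centered on some $E_i \cap E_j$ with $\beta_i > 0$ and $\beta_j = 0 < \alpha_j$. Take local coordinates in which these components are $x_i = 0$ and $x_j = 0$. The values of $df/f$, $dg/g$ on $x_i \partial_i$, $x_j \partial_j$ form a matrix in $\mathrm{GL}_2(\OO)$, whereas a bounded covector takes values in $\MM$ on both vectors. So neither (i) nor (ii) can occur.
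\end{proof}

\subsection{Compactifying the fibers}

Fix a rational number $r > \rho$. Let $\tau$ be the cone spanned by $(1, 0)$ and $(r, 1)$, and $B = T_\tau$ the corresponding toric surface, with torus $\G_m^2$. Its tube is $\Sigma_r$. Let $R$ be the henselian local ring of $B$ at $o$, and put $B^\circ = \spec R[1/ab]$. An object of finite type over $R$ comes from an \'etale neighborhood of $o$, which is an $r$-full cell with the same tube $\Sigma_r$ by Hensel's lemma. So its points over $\Sigma_r$ form a definable set.

Put $X^\circ = X \mi \{fg = 0\}$, and let $\tilde X \sub X \times B$ be the closure of the graph of $\Phi|_{X^\circ}$. Its part over $\G_m^2$ is $X^\circ$. Its fiber over $o$ is a closed subset $C$ of $\{f = g = 0\}$, which by curve selection consists of the centers of the arcs that are mapped into $\Sigma_r$. If $z \notin C$ then $\mathcal X_r$ is empty. This is the case if $d = 1$, by (i). In this subsection we assume $z \in C$ and put $\tilde z = (z, o)$.

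\begin{lem}\label{codim}
Near $\tilde z$, the map $\Phi$ has no critical point in $X^\circ$, and $\dim C \leq d - 2$.
\end{lem}
\begin{proof}
The first claim follows from (i) by curve selection. Suppose that $C$ contains a prime divisor through $z$, and let $p, q > 0$ be the orders of $f$, $g$ along it. At a general point of the divisor every arc has ratio $p/q$, so $p/q > r$. But $df/f - (p/q)\,dg/g$ is regular at such a point, so $p/q$ is a polar ratio by (ii). This contradicts $r > \rho$.
\end{proof}

Now let $d = 3$. Choose a function $\ell$ with $\ell(z) = 0$ and $d\ell(z) \neq 0$ that is nonconstant on each curve of $C$ through $z$. Then the map $\tilde X \fun B \times \A^1$ induced by $(\Phi, \ell)$ is quasi-finite at $\tilde z$. In particular, $df \wedge dg \wedge d\ell$ is not identically zero. Let $\Gamma \sub \tilde X$ be the closure of its zero set in $X^\circ$.

\begin{lem}\label{boundary}
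The set $\Gamma$ contains no curve of $C$ through $z$.
\end{lem}
\begin{proof}
Suppose that a component of $\Gamma$ contains such a curve $C_0$. Its normalization $S$ is a surface, containing a curve $C_1$ that maps onto $C_0$. At a general point of $C_1$ we have coordinates $(s, \ell)$ on $S$, with $C_1 = \{s = 0\}$, and
\[
f = s^p e_1, \quad g = s^q e_2
\]
with $e_1$, $e_2$ units. As $C_1$ lies over $o$, we have $p > rq > 0$. In $\Omega^1_X \otimes \C(S)$ there is a relation
\[
c_1 \frac{df}{f} + c_2 \frac{dg}{g} + c_3\, d\ell = 0
\]
with $(c_1, c_2) \neq (0, 0)$. Scale it so that the smaller of the orders of $c_1$, $c_2$ along $C_1$ is zero, and pull it back to a relation among forms on $S$. The coefficient of $d\ell$ shows that $c_3$ has no pole along $C_1$. The coefficient of $ds$ shows that $pc_1 + qc_2$ vanishes on $C_1$, so both $c_1$ and $c_2$ have order zero.

It follows that $df/f + (c_2/c_1)\,dg/g = -(c_3/c_1)\,d\ell$ is bounded at the arc $s = t$, $\ell = \text{const}$ through a general point of $C_1$. These arcs have ratio $p/q$, and their centers fill all but finitely many points of $C_0$. So $p/q$ is a polar ratio, which contradicts $r > \rho$.
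\end{proof}

Each fiber of $\mathcal X_r \fun \Sigma_r$ is thus a finite cover of a disc, unramified near the boundary. We extend it to a cover of the projective line, in the manner of the Katz-Gabber extension \cite{Katz}.

\begin{lem}\label{compactify}
There are a smooth projective relative curve $\mathcal Z \fun B^\circ$, possibly with disconnected fibers, a finite morphism $y : \mathcal Z \fun \PP^1 \times B^\circ$, and a monic polynomial $P \in R[y]$ whose reduction is a power of $y$, such that
\begin{itemize}
\item $y$ is \'etale outside $\{P = 0\} \cup \{y = \infty\}$, and the reduced preimage of $\infty$ is \'etale over $B^\circ$,
\item if $\mathcal Z_r$ is the set of points of $\mathcal Z$ over $\Sigma_r$, then $\mathcal X_r$ is definably isomorphic to $\mathcal Z_r \cap \{\vv y > 0\}$ over $\Sigma_r$.
\end{itemize}
\end{lem}
\begin{proof}
Let $R'$ be the henselian local ring of $B \times \A^1$ at $(o, 0)$, with $y$ the coordinate on $\A^1$. The henselization $\tilde X^h$ of $\tilde X$ at $\tilde z$ is finite over $R'$. By Lemma~\ref{boundary}, the image of $\Gamma$ in $\spec R'$ meets $o \times \A^1$ at most in the closed point. So it is finite over $R$, and lies in the zero set of a monic $P \in R[y]$ that reduces to a positive power of $y$. Put
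\[
V = \spec R[y][1/abP], \quad V' = \spec R'[1/abP].
\]
Then $\tilde X^h$ restricts to a finite \'etale cover of $V'$.

We use the comparison theorem for $R^1$ with finite, possibly nonabelian, coefficients \cite[XVI, Theorem~4.1]{SGA4}. It identifies the isomorphism classes of finite \'etale covers of $V$ and of $V'$ with those of germs of finite topological covers of the complement of $abP = 0$ in, respectively,
\[
B_\epsilon \times \C \quad \text{and} \quad B_\epsilon \times \{|y| < \eta\}, \qquad 0 < \epsilon \ll \eta \ll 1.
\]
Here $B_\epsilon$ is a small neighborhood of $o$. The roots of $P$ over $B_\epsilon$ lie in $|y| < \eta/2$, so the inclusion of the second complement in the first is a homotopy equivalence. Our cover of $V'$ therefore extends to $V$.

Let $\mathcal Z$ be the normalization of $\PP^1 \times B^\circ$ in this extension. Its pullback to $R'[1/ab]$ is $\tilde X^h[1/ab]$, since both are finite and normal and they agree over $V'$. As $R[y]/(P) = R'/(P)$, Lemma~\ref{codim} shows that $\mathcal Z \fun B^\circ$ is smooth above $P = 0$. It is clearly smooth above $V$. Above $y = \infty$, Abhyankar's lemma says that $\mathcal Z$ is obtained, \'etale locally, by extracting a root of $1/y$. This gives smoothness there, and the first clause.

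The isomorphism over $R'[1/ab]$ is defined over an \'etale neighborhood of $(o, 0)$. Every point of $\Sigma_r \times \MM$ lifts uniquely to an arc centered at the base point of this neighborhood, and the points of $\tilde X^h$ above these arcs are exactly the elements of $\mathcal X_r$. This gives the second clause.
\end{proof}

\subsection{Stable reduction over the sector}

\begin{thm}[{\cite{dJO}, \cite[Theorem~A]{Moc}}]\label{extension}
Let $S$ be a regular scheme with a normal crossing divisor. Suppose that a smooth stable pointed curve over the complement of the divisor extends to a stable pointed curve at each generic point of the divisor. Then it extends uniquely to a stable pointed curve over $S$.
\end{thm}

What matters for us is that no blowup of $S$ is required, since a blowup would subdivide the sector.

\begin{lem}\label{proper:toric}
The set $\mathcal Z_r$ in Lemma~\ref{compactify} is toric.
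\end{lem}
\begin{proof}
Mark $\mathcal Z$ with the reduced preimage of $\{1, -1, \infty\}$. It is finite \'etale over $B^\circ$ and has at least three points on each component of each geometric fiber.

Take a toric cover $\hat B = \A^2 \fun B$, with coordinates $u_1$, $u_2$ and finite abelian Galois group $G$, and henselize it at the origin. If its ramification indices are sufficiently divisible, then the components and the markings split over $\hat B \mi \{u_1u_2 = 0\}$, and the pointed curves have stable reduction at the generic points of the two axes. Here we use the stable reduction theorem and the fact that, in residue characteristic zero, every finite extension of a strictly henselian discrete valuation ring is a Kummer extension. By Theorem~\ref{extension}, the pullback of $\mathcal Z$ extends to a projective nodal curve $\mathcal C \fun \hat B$. By uniqueness, $G$ acts on $\mathcal C$.

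At a node of the closed fiber $\mathcal C_o$ there are \'etale coordinates with $x_1x_2 = \mu$. We may take $\mu$ to be a monomial in $u_1$, $u_2$, because $\mathcal C$ is smooth over $u_1u_2 \neq 0$. After enlarging the cover we have $\mu = \mu_0^2$ at each node. Blow up all the ideals $(x_1, x_2, \mu_0)$. This is $G$-equivariant and changes nothing over $u_1u_2 \neq 0$. It replaces each node by a projective line and two nodes, at each of which exactly one branch is exceptional. So we may assume that no element of $G$ exchanges the branches at a node.

By properness, $\mathcal Z_r$ is the quotient by $G$ of the set of arcs on $\mathcal C$ that are centered on $\mathcal C_o$ and satisfy $u_1u_2 \neq 0$. Choose a finite $G$-stable set $F \sub \mathcal C_o$, containing the nodes, such that the stabilizer of any point outside $F$ acts trivially on the component through that point. Let $e \in \mathcal C_o$, with stabilizer $H$. There are three cases.

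If $e \notin F$, then averaging gives an $H$-invariant fiber coordinate at $e$. So $\mathcal C/G \fun B$ is analytically $(\hat B/H) \times (\text{disc}) \fun B$. By Lemma~\ref{cover}, the image of $\mathcal C_o \mi F$ is covered by cells with cone $\tau$, and these are $r$-full.

If $e \in F$ is a smooth point, choose a fiber coordinate $x_1$ vanishing at $e$ on which $H$ acts by a character. By Hensel's lemma, $(u_1, u_2, x_1)$ identifies our arcs centered at $e$, equivariantly, with $(\MM \mi 0)^2 \times \MM$. Separate $x_1 = 0$ from $x_1 \neq 0$. Each part is the tube of a toric variety on which $H$ acts through the torus. Its quotient is the tube of the toric variety with the same cone, $\tau$ or $\tau \times \Q_{\geq 0}$, and a larger lattice. Both are $r$-full.

If $e$ is a node and $h \in H$, then $h^*x_1$ is a unit times a monomial by Lemma~\ref{monomial}. It restricts to a local parameter on the same branch as $x_1$, so $h^*x_1/x_1$ is a unit. The value $\psi(h)$ of this unit at $e$ is a character of $H$. Replace $x_1$ by its unit multiple $\sum_h \psi(h)^{-1}h^*x_1$, and $x_2$ by $\mu/x_1$. Then $H$ acts by characters on all the coordinates. As in the previous case, the quotient is the tube of a toric variety, now with cone
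\[
\{(w, s) \mid w \in \tau,\ 0 \leq s \leq \lambda(w)\},
\]
where $\lambda$ is the exponent of $\mu$. Since $\lambda > 0$ on $\tau^\circ$, this cell is $r$-full too.
\end{proof}

\begin{prop}\label{toric:three}
If $d \leq 3$ then $\mathcal X_r$ is toric for every rational $r > \rho$.
\end{prop}
\begin{proof}
We may assume $z \in C$, so that $d \geq 2$. If $d = 2$ then, by Lemma~\ref{codim}, the henselization of $\tilde X$ at $\tilde z$ is finite over $R$ and \'etale over $B^\circ$. So Lemma~\ref{cover} applies.

If $d = 3$ then, by Lemmas~\ref{compactify} and~\ref{proper:toric}, it remains to see that $\mathcal Z_r \mi \{\vv y > 0\}$ is toric. This set is the preimage of
\[
\Sigma_r \times \{\vv y = 0\}, \quad \Sigma_r \times \{y \in \puC \mid \vv y < 0\}, \quad \Sigma_r \times \{\infty\}.
\]
These are tubes of $r$-full cells, and $P$ has no zero on the first two. So each of the three preimages is taken in a finite \'etale cover, and Lemma~\ref{cover} applies again.
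\end{proof}

\section{In higher dimensions}\label{sec:high}

\subsection{Eliminating the variables}

In general we build the cells one coordinate at a time. The method goes back to Jung. It is close to the toroidal constructions of \cite{AdJ} and to the clustering of roots in \cite{BN}. The point to be checked here is that adding a coordinate never forces us to subdivide the cone below.

\begin{lem}\label{one:more}
Let $Y$ be a chart and $Z \sub U \times \A^1$ a closed subvariety that is finite \'etale over $U$ and contains $U \times \{0, 1\}$. Then the characteristic function of $\tube Y \times \MM$ is a $\Z$-linear combination of those of subsets $\iota(\tube{Y'})$, where $Y'$ is a chart and $\iota : U' \fun U \times \A^1$ is a morphism such that
\begin{itemize}
\item $\iota$ is injective on $\tube{Y'}$,
\item $\iota(U')$ is contained in $Z$ or disjoint from it,
\item the composite map $\tube{Y'} \fun \tube Y \fun \sigma^\circ$ is surjective.
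\end{itemize}
\end{lem}
\begin{proof}
Let $\hat U \fun U$ be a finite \'etale Galois cover over which $Z$ splits into the graphs of functions $\xi_i$. In the normalization of $Y$ in $\hat U$, choose a component $\hat E$ of the preimage of $E$, and let $G$ be its stabilizer. The tube along $\hat E$ is a $G$-torsor over $\tube Y$. On it, by Lemmas~\ref{cover} and~\ref{monomial}, $\vv(\xi_i - \xi_j)$ is a linear form $\lambda_{ij}$ in $w = \trop \in \sigma^\circ$.

For three distinct indices, the minimum of the three forms is attained twice at each $w \in \sigma^\circ$. So two of the forms coincide, and the third is either equal to them or larger throughout $\sigma^\circ$. Call a nonempty set $J$ of indices a \emph{cluster} if it indexes the roots in some closed disc. What we have just seen shows that the clusters are the same at all points of the tube. Moreover, the radius $\lambda_J = \min_{i, j \in J} \lambda_{ij}$ is a linear form, unless $|J| = 1$, in which case $\lambda_J = \infty$.

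Let $J^+$ be the smallest cluster that properly contains $J$, and $c_J$ the mean of the $\xi_i$ with $i \in J$. Put
\[
D_J = \{x \mid \vv(x - c_J) > \lambda_{J^+}\}, \quad P_J = \prod_{i \in J}(x - \xi_i).
\]
Since $0$ and $1$ are roots, $\MM = D_{J_0}$ for a cluster $J_0$ that does not depend on the point. So $\MM$ is partitioned by the sets $D_J \mi \bigcup_{K^+ = J} D_K$, where $J$ runs over the clusters in $J_0$. In the coordinate $y = x - c_J$, such a set consists of
\begin{itemize}
\item the pieces $\{y = 0\}$ and $\{\lambda_{J^+} < \vv y < \infty\}$, if $|J| = 1$,
\item the piece $\{\lambda_{J^+} < \vv y < \lambda_J\}$, together with the parts of $\{\vv y = \lambda_J\}$, $\{\lambda_J < \vv y < \infty\}$, and $\{y = 0\}$ on which $\vv P_J = |J|\lambda_J$, if $|J| > 1$.
\end{itemize}

Let $G_J \sub G$ be the stabilizer of $J$. The functions $c_J$, $P_J$ are defined over $\hat U/G_J$, so the pieces may be formed over the tube along the image of $\hat E$ in this intermediate cover. The points of that tube above a given point of $\tube Y$ correspond to the clusters in the $G$-orbit of $J$. Hence, as $J$ runs over representatives of the orbits, the pieces map injectively to $\tube Y \times \MM$ and partition it.

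Work in one of the charts of the intermediate cover provided by Lemma~\ref{cover}. The set $\{y = 0\}$ is its tube. Each of the other conditions on $\vv y$ defines the relative interior of a strictly convex cone $\sigma' \sub \sigma \times \Q$, and this relative interior projects onto $\sigma^\circ$. Base change along $T_{\sigma'} \fun T_\sigma$ gives a chart with the required tube. (If $\sigma'$ is the graph of $\lambda_J$, then $T_{\sigma'}$ has a factor $\G_m$, which we absorb into $E'$.) Where $\vv y \geq \lambda_J$, we have $\vv P_J \geq |J|\lambda_J$. So, by Lemma~\ref{monomial}(2), a power of $P_J$ divided by the appropriate character is regular, and the condition on $P_J$ merely restricts the center to an open subset of $E'$. This does not affect surjectivity onto $\sigma^\circ$, unless the subset is empty, in which case we discard the piece.

Finally, the pieces $\{y = 0\}$ with $|J| = 1$ map into $Z$. The others miss $Z$, and by curve selection so does $U'$ after shrinking.
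\end{proof}

\begin{prop}\label{toric:degree}
Suppose that $X \sub \A^n$, $f$, and $g$ are given by polynomials of degree at most $D$. Then $\mathcal X_r$ is toric for $r = \frac12 (2D)^{2^n}$.
\end{prop}
\begin{proof}
We may assume $z = 0$. We define finite sets $\mathcal P_k \sub \C[a, b, x_1, \ldots, x_k]$ by descending induction, following Collins (see \cite[Chapters~4, 5]{BPR}). The set $\mathcal P_n$ consists of the equations of $X$ and of $f - a$, $g - b$, $x_n$, $x_n - 1$. Given $\mathcal P_k$, regard its members as polynomials in $x_k$. Let $\mathcal P_{k-1}$ consist of
\begin{itemize}
\item their coefficients,
\item the principal subresultant coefficients of the pairs $(Q, \partial Q/\partial x_k)$ and $(Q, Q')$, where $Q$, $Q'$ are truncations of members of $\mathcal P_k$,
\item the polynomials $x_{k-1}$ and $x_{k-1} - 1$, if $k > 1$.
\end{itemize}
If $\mathcal P_k$ has degrees at most $\delta$, then the subresultant coefficients are determinants of size at most $2\delta$, and so have degrees at most $2\delta^2$. Thus $\mathcal P_0$ has degrees at most $r$. Distinct monomials of degree at most $r$ have distinct valuations on $\Sigma_r$, so no nonzero member of $\mathcal P_0$ has a zero there.

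We claim that the characteristic function of $\Sigma_r \times \MM^k$ is a $\Z$-linear combination of those of tubes of $r$-full cells, mapped injectively by morphisms $U \fun \A^{2+k}$ that pull back each member of $\mathcal P_k$ to zero or to an invertible function. For $k = 0$ we take a neighborhood of $o$ in $T_\tau$, with $\tau$ spanned by $(1, 0)$ and $(r, 1)$.

Consider a cell at level $k$, and those members of $\mathcal P_{k+1}$ that are not identically zero on $U \times \A^1$. Their degrees, their numbers of distinct roots, and the degrees of their pairwise greatest common divisors are constant on $U$. So their roots are locally holomorphic, with constant multiplicities, and two roots coincide either everywhere or nowhere. The union $Z$ of their zero sets is therefore finite \'etale over $U$, and each zero set is a union of connected components of $Z$. Lemma~\ref{one:more} now gives the claim at level $k + 1$.

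At level $n$, each tube is contained in the graph of $\Phi|_X$ or is disjoint from it. The proposition follows.
\end{proof}

The proof works for any $r > 0$ such that no nonzero member of $\mathcal P_0$ has a zero in $\Sigma_r$. For a given pair, such an $r$ can be read off from the Newton polygons of these polynomials.

\subsection{Isolated singularities}

\begin{prop}\label{toric:isolated}
Let $X = \A^d$ with $d \geq 2$, let $f$ have an isolated singularity of multiplicity $\nu \geq 2$ at $z = 0$, and let $g$ be a general linear form. Then $\mathcal X_r$ is toric for $r = 2\rho - \nu$.
\end{prop}
\begin{proof}
Take coordinates with $g = x_d$. The valuation of a vector is the least valuation of its entries. Genericity is used in two ways. First, $g = 0$ is not a limit at $0$ of tangent hyperplanes to $f = 0$. Second, by Teissier \cite{Tei}, $\rho - 1$ is the {\L}ojasiewicz exponent of the gradient, so that $\vv \nabla f(x) \leq (\rho - 1)\vv x$ on $\MM^d$.

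Let $x \in \MM^d$ satisfy $g(x) \neq 0$ and $\vv f(x) > r \vv g(x)$, where $f(x) = 0$ is allowed. Put
\[
\delta = \vv \nabla f(x), \quad \epsilon = \delta - (\nu - 2)\vv x.
\]
Then $\epsilon \geq \vv x$ and $\delta + \epsilon \leq r \vv x \leq r \vv g(x)$. By Taylor expansion, on the polydisc $\vv(x' - x) > \epsilon$ we have $\vv x' = \vv x$ and $\vv(\nabla f(x') - \nabla f(x)) > \delta$. If $\vv \partial_i f(x) = \delta$, then Hensel's lemma shows that $f$ maps the disc through $x$ in the $i$th direction bijectively onto $\{a \mid \vv a > \delta + \epsilon\}$.

In particular the polydisc meets $f = 0$. By the first genericity condition, $\vv \partial_i f(x) = \delta$ for some $i < d$. The least such $i$ is constant on the polydisc, as are $\delta$ and $\epsilon$. Moving in the $i$th direction therefore gives a definable bijection over $\Sigma_r$ between $\mathcal X_r$ and
\[
\{(a, x) \mid x \in \MM^d,\ f(x) = 0,\ (a, g(x)) \in \Sigma_r\}.
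\]
Resolve the hypersurface $f = 0$ together with the function $g$, making the preimage of $0$ a divisor. This decomposes the set of such $x$ into tubes of charts on which $g$ has a positive exponent $\beta$. The coordinate $a$ then gives cells with cones $\{(w, s) \mid w \in \sigma,\ s \geq r\beta(w)\}$, and these are $r$-full.
\end{proof}

\section{Thom-Sebastiani formula}\label{sec:TS}

\subsection{Computing on a cell}

For an integer $k \geq 0$, consider the definable curves
\begin{gather*}
W = \{(a, b) \mid a = t,\ 0 < \vv b \leq 1\}, \\
W_k = \{(a, b) \mid t^{-k}a + b = t,\ a \neq 0,\ 0 < \vv b \leq 1\}.
\end{gather*}
On $W_k$ we have $\vv a \geq k + \vv b \geq (k + 1)\vv b$. So $W_k \sub \Sigma_r$ if $r < k + 1$, and $W \sub \Sigma_r$ if $r < 1$. For a set $A$ over $\Sigma_r$, denote its parts over these curves by $A|W$ and $A|W_k$.

Let $Y$ be an $r$-full cell. Put $\varepsilon_Y = (-1)^{\dim\sigma}$ if $\sigma \cap \ker\alpha \cap \ker\beta = 0$, and $\varepsilon_Y = 0$ otherwise.

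\begin{lem}\label{on:cell}
If $r < 1$ then $\Vol(\tube Y_r | W) = 0$. If $r < k + 1$ and $(k, 0) \in (\alpha, \beta)(\Lambda)$ then
\[
\Vol(\tube Y_r | W_k) = \varepsilon_Y \big( [\{\bar f + \bar g = 1\}] - [\{\bar f + \bar g = 0\}] \big).
\]
Here $\hat\mu$ acts on the first hypersurface of $E \times T$ through any $w$ with $\alpha(w) = \beta(w) = 1$, and trivially on the second. In particular, the value does not depend on $k$.
\end{lem}
\begin{proof}
Since $Y$ is $r$-full, $\alpha$ and $\beta$ are linearly independent. So $(\bar f, \bar g) : E \times T \fun \G_m^2$ is smooth, and Remark~\ref{fiber} applies to all the equations below. For $Q \sub \vv(\Sigma_r)$, put $P(Q) = \sigma^\circ \cap (\alpha, \beta)^{-1}(Q)$. By fullness, $P(Q)$ maps onto $Q$. Hence $\chi_b(P(Q))$ is $\varepsilon_Y$ if $Q$ is a point, $-\varepsilon_Y$ if $Q$ is a bounded open segment, and $0$ if $Q$ is an open half-line.

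Over $W$ we have $Q = \{1\} \times (0, 1]$. The fiber at $w \in P(Q)$ has volume $[\{\bar f = 1\}]$, with the action through $w$. By Lemma~\ref{twist}, applied to the subtorus with cocharacters $\Lambda \cap \ker\alpha$, this class does not depend on $w$. Since $\chi_b(P(Q)) = \varepsilon_Y - \varepsilon_Y = 0$, the first claim follows from Theorem~\ref{vol}(2).

The set $\vv(W_k)$ has three parts, on which the equation $t^{-k}f + g = t$ reduces as follows:
\[
\begin{array}{c|c|c}
Q & \text{reduced equation} & \chi_b(P(Q)) \\ \hline
(k + 1, 1) & \bar f + \bar g = 1 & \varepsilon_Y \\
\{(k + s, s) \mid 0 < s < 1\} & \bar f + \bar g = 0 & -\varepsilon_Y \\
\{(k + s, 1) \mid s > 1\} & \bar g = 1 & 0
\end{array}
\]
Choose $w_0 \in \Lambda$ with $(\alpha, \beta)(w_0) = (k, 0)$. The action through $w$ is also the action through $w - w_0$. In the first row, $(\alpha, \beta)(w - w_0) = (1, 1)$, and the class is independent of $w$ by Lemma~\ref{twist} for $\ker\alpha \cap \ker\beta$. In the second row, $w - w_0 \in \ker(\alpha - \beta)$. The corresponding subtorus preserves the hypersurface, so the action may be replaced by the trivial one. In the third row, the class is independent of $w$ by Lemma~\ref{twist} for $\ker\beta$. Theorem~\ref{vol}(2) now gives the second claim.
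\end{proof}

\subsection{The formula and its range}

\begin{prop}\label{criterion}
If $\mathcal X_r$ is toric and $N > mr$, then (\ref{TS}) holds in $\gmv$ for every polynomial $\varphi$ with lowest term $x^m$.
\end{prop}
\begin{proof}
On any chart where $f$ has a positive exponent, $\varphi(f)$ and $f^m$ have the same exponent and the same initial form. By Remark~\ref{fiber} and Theorem~\ref{vol}(2), applied on a resolution of $f = 0$, this gives $\mf_{\varphi(f)} = \mf_{f^m}$. It also gives $\Psi_{1,1}(\varphi(f), g^N) = \Psi_{m,N}(f, g)$. Moreover, replacing $(f, g)$ by $(\varphi(f), g^N)$ turns $r$-full cells into $(mr/N)$-full cells and $\mathcal X_r$ into $\mathcal X_{mr/N}$. So we may assume that $\varphi = x$, $N = 1$, and $r < 1$.

Split the set $\{f + g = t\} \sub X(\MM)$ according to $\vv g$ and the vanishing of $f$, and split $\{f = t\}$ according to $\vv g$. This gives
\begin{equation}\label{split}
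\begin{aligned}
\mf_{f + g} &= \Vol\{f + g = t,\ \vv g > 1\} + \mf_g([Z_f]) + \Vol(\mathcal X_r | W_0), \\
\mf_f &= \Vol\{f = t,\ \vv g > 1\} + \Vol(\mathcal X_r | W).
\end{aligned}
\end{equation}
The first terms on the right are equal. Indeed, the two sets coincide where $g = 0$. Elsewhere we use the cells of Notation~\ref{nota:res}. Both sets lie over $\{\alpha(w) = 1 < \beta(w)\}$, and at each such $w$ both equations reduce to $\bar f = 1$.

Since $\mathcal X_r$ is toric, Lemma~\ref{on:cell} gives $\Vol(\mathcal X_r | W) = 0$. It also gives
\[
\Vol(\mathcal X_r | W_0) = \Vol(\mathcal X_r | W_k)
\]
for every sufficiently divisible $k$, because only finitely many cells are involved. For $k \geq \gamma_\pi$, the curve $W_k$ lies in $\Sigma_{\gamma_\pi}$. So the last volume may be computed with the cells of Example~\ref{exam:res} instead. Along $E_I^\circ$ these have $\varepsilon_Y = (-1)^{|I|}$, since $\alpha_i + \beta_i > 0$ for all $i$. Thus, for large and sufficiently divisible $k$, Lemma~\ref{on:cell} yields
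\begin{equation}\label{deep}
\Vol\big(X(\MM) \cap \Phi^{-1}(W_k)\big) = -\Psi_{1,1}(f, g);
\end{equation}
this step does not use the hypothesis on $\mathcal X_r$. Substituting into (\ref{split}) gives the formula.
\end{proof}

\begin{thm}\label{main}
Let $\varphi$ be any polynomial with lowest term $x^m$. The equality
\[
\mf_{g^N + \varphi(f)} = \mf_{f^m} + \mf_{g^N}([Z_f]) - \Psi_{m,N}(f, g)
\]
holds in $\gmv$ in each of the following cases.
\begin{enumerate}
\item $\dim X \leq 3$ and $N > m\rho$.
\item $X \sub \A^n$, $f$, and $g$ are given by polynomials of degree at most $D$, and $N \geq m(2D)^{2^n}$.
\item $X = \A^d$ with $d \geq 2$, $f$ has an isolated singularity of multiplicity $\nu \geq 2$ at $z = 0$, $g$ is a general linear form, and $N > m(2\rho - \nu)$.
\end{enumerate}
\end{thm}
\begin{proof}
Combine Proposition~\ref{criterion} with Propositions~\ref{toric:three}, \ref{toric:degree}, and~\ref{toric:isolated}. In the first case, take $r$ strictly between $\rho$ and $N/m$.
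\end{proof}

\begin{rem}
The right-hand side does not involve the higher terms of $\varphi$. So, for the polynomials considered in \cite{FY}, the exponents $m_3, \ldots, m_\ell$ need not be separated from each other, and may be smaller than $N$. Comparing the cases $\ell = 2$ and $\ell > 2$ of the formula in \cite[\S~5.5]{FY}, we also see that its terms indexed by $\imath > 2$ add up to zero once $N$ is large.
\end{rem}

\subsection{Concerning optimality}

The obstruction below the polar ratio is topological, and the following computation is the classical one; compare \cite{Iom, Nem, Sie}.

\begin{prop}\label{sharp}
Let $d \geq 2$, and suppose that $f = g = 0$ is an isolated complete intersection singularity at $z$. Then there are finitely many polar ratios. If $N/m < \rho$ and $N/m$ is not one of them, then the two sides of (\ref{TS}) have different Euler characteristics.
\end{prop}
\begin{proof}
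Take a good representative of $\Phi$ \cite{Loo}, and let $e$ be the Euler characteristic of its smooth fibers. Let $\Delta_j$ be the branches of its discriminant, and $a_j$, $b_j$ the orders (possibly infinite) of $a$, $b$ on $\Delta_j$. Let $\mu_j > 0$ be the sum of the Milnor numbers in a general fiber over $\Delta_j$; that fiber has Euler characteristic $e + (-1)^{d-1}\mu_j$. By Remark~\ref{classical}, the polar ratios are the quotients $a_j/b_j$ with $a_j$, $b_j$ finite.

The Milnor fiber of $g^N + \varphi(f)$ has the homotopy type of the preimage under $\Phi$ of the Milnor fiber of $b^N + \varphi(a)$ \cite{Nem}. Its Euler characteristic is that of the motivic Milnor fiber \cite{DL}. So, if $N/m$ is not a polar ratio,
\begin{equation}\label{euler}
\chi(\mf_{g^N + \varphi(f)}) = e(m + N - mN) + (-1)^{d-1}\sum_j \mu_j \min(ma_j, Nb_j).
\end{equation}
The Euler characteristics of the three terms on the right of (\ref{TS}) are fixed multiples of $m$, $N$, and $mN$. For the first two, this is because $\{f^m = t\}$ and $\{g^N = t\}$ are unions of $m$ and $N$ conjugate fibers. For the third, $(f_I, g_I)$ is a fibration over $\G_m^2$, where the curves $a^m + b^N = 0$ and $a^m + b^N = 1$ have Euler characteristics $0$ and $-mN$.

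The resulting polynomial in $(m, N)$ agrees with (\ref{euler}) for all large $N/m$, and is thereby determined. For other nonpolar values of $N/m$, the Euler characteristics of the two sides of (\ref{TS}) consequently differ by
\[
(-1)^d \sum_{N/m < a_j/b_j < \infty} \mu_j(ma_j - Nb_j).
\]
This is nonzero when $N/m < \rho$.
\end{proof}

The formula may also fail at $N/m = \rho$. For $f = x^2 - y^2$, $g = y$, $m = 1$, and $N = \rho = 2$, its two sides have Euler characteristics $2$ and $0$.

\begin{exam}\label{exam:two}
Let $f = x^2 + yu^k$ and $g = u$ on $\A^3$, with $k \geq 2$ and $\varphi = x$. There is no polar ratio of type (i). The arcs $(0, c, t)$ with $c \in \C^\times$ show that $k$ is one of type (ii). For $N \geq k$ the germ $f + g^N$ is isomorphic to $f$, whose Milnor fiber has Euler characteristic $2$. So the right-hand side of (\ref{TS}) has Euler characteristic $2$ for all $N$. For $N < k$, however, $f + g^N$ is isomorphic to $x^2 + u^N$, and the left-hand side has Euler characteristic $2 - N$. Thus clause (ii) cannot be omitted from Definition~\ref{def:polar}.
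\end{exam}

Finally, we show that the range (\ref{range}) cannot be obtained from \cite{GLM} by a good choice of resolution.

\begin{exam}\label{exam:gap}
Let $f = x^p + y^{p+1}u$ on $\A^3$, with $p \geq 3$, and let $g = u + c_1x + c_2y$ be a general linear form. The critical locus of $f$ is the $u$-axis, and the polar curve is
\[
px^{p-1} = c_1y^{p+1}, \quad (p + 1)u = c_2y.
\]
Since $p(p + 1)/(p - 1) > p + 2$, each of its branches has ratio $p + 2$. So $\rho = p + 2$. We claim that $\gamma \geq p^2$.

Let $\pi$ be any log resolution of $fg = 0$. Over the generic point of the $u$-axis, it dominates the minimal resolution of a plane cusp. So it has a component $E$ along which $x$, $y$ have orders $p + 1$, $p$. The surface $E$ is proper over the $u$-axis, and its generic fiber is the projective line with coordinate $\xi = x^p/(y^{p+1}u)$. The sections $\xi = 0, -1, \infty$ lie on other components of the divisor, and so does the fiber $u = 0$, because $g|_E = u$. By the normal crossing condition, the three sections meet this fiber at three distinct points.

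It follows that $\xi$ is nonconstant on some component $c$ of the fiber. Otherwise all general sections $\xi = \text{const}$ would pass through one point, necessarily a smooth point of the fiber. The arcs with $u = t$ centered there would form an open disc in $\PP^1(\puC)$ containing all but at most one of the residue classes of $\xi$, and hence two of the three sections.

Thus $\ord_c$ is the $u$-adic valuation of $\C(\xi)(u)$. Let $E'$ be the other component of the divisor through $c$. Then $\ord_{E'} g = 1$. If $s$ is a local equation of $E$, then $\ord_{E'} f$ is the order along $c$ of $(f/s^{p(p+1)})|_E$. From
\[
f = x^p(1 + \xi^{-1}) = y^{p+1}u(1 + \xi)
\]
we see that this order is $0$ modulo $p$ and $1$ modulo $p + 1$. The least nonnegative such integer is $p^2$, which proves the claim.

For this surface, \cite{GLM} therefore gives the formula for $f + g^N$ at best for $N > p^2$. Theorem~\ref{main} gives it for $N > p + 2$, and by Proposition~\ref{sharp} it fails for every $N < p + 2$.
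\end{exam}

\begin{rem}
The hypothesis $d \leq 3$ is used only in Proposition~\ref{toric:three}, where the fibers of $\Phi$ have dimension at most one and Theorem~\ref{extension} is available. By Proposition~\ref{criterion}, the range $N > m\rho$ would follow in every dimension if $\mathcal X_r$ were toric for all $r > \rho$. We do not know whether this is true for $d \geq 4$.
\end{rem}

\end{document}
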